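\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Tight Bounds for Federated Heavy Hitter Recovery\\ under Linear Sketching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the per-user communication needed to recover heavy hitters over multiple rounds of secure aggregation. In each of $R$ rounds, $n$ new users hold at most $m$ items each from a domain of size $d$, and the server sees only the sum of their messages. For a threshold $\tau$, let $k=mn/\tau$. Gasc\'on, Kairouz, Sun and Suresh proved a lower bound of $\Omega(k)$ and an upper bound that is larger by four logarithmic factors. We show that for constant failure probability, every $1\le\tau\le mnR$ and every $d\ge (kR)^2$, the answer is
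\[
\Theta\Big(k\log d+ks\log(2+R/s)+\log(2+k^2R\log d)\Big),\qquad s=\min\{\tau,\log (2kR)\}.
\]
Our protocols run in polynomial time and send short coded fragments of the sampled items instead of their names. They are non-interactive except when $R$ and $d$ are both small. The lower bound holds for all interactive protocols.
\end{abstract}

\section{Motivation}

A service provider often needs to know which words or URLs are popular, but should not see the data of any single user. Secure summation \cite{bonawitz} supports this by revealing only the sum of the users' messages. Deployed systems process users in batches, so the server obtains one sum per round and has to combine evidence across rounds.

\paragraph{Heavy hitters over multiple rounds.}
Gasc\'on, Kairouz, Sun and Suresh \cite{gkss} formalized this problem. They showed that $\tilde O(mn/\tau)$ bits per user suffice, by combining local subsampling with invertible Bloom lookup tables (IBLTs), and that $\Omega(mn/\tau)$ bits are necessary. For failure probability $\beta$, their protocol uses on the order of $\frac{mn}{\tau}\log^2R\,\log\frac{mnR}{\tau\beta}$ table cells, each of at least $\log d$ bits.

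\paragraph{What the logarithms hide.}
The entire dependence on the domain size and on the number of rounds lies in the gap between these two bounds. They do not say whether additional rounds cost anything. They also leave open whether the cost of naming an item must be multiplied by the cost of making sure that no heavy hitter is missed.

\paragraph{Our contributions.}
We close the gap from both sides. The two costs turn out to add rather than multiply, and additional rounds do have a price, which we determine. The characterization also covers thresholds above the size of a round, which the analysis in \cite{gkss} excludes and where a third term appears.

\paragraph{Organization.}
Section~\ref{sec:setup} defines the problem and Section~\ref{sec:results} states the characterization. Section~\ref{sec:ahh} presents the non-interactive protocol and the lower bound, and Section~\ref{sec:adaptive} presents the interactive protocol. The remaining proofs are in the appendices.

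\section{Problem setup and preliminaries}\label{sec:setup}

We use the model of \cite{gkss}. There are $R$ rounds with $n$ users each, and no user takes part twice. Every user holds a multiset of at most $m$ items from $[d]$, where $d\ge2$. A round therefore contains at most $M=mn$ copies of items. Let $h^{(r)}(x)$ be the number of copies of $x$ in round $r$, and let $h(x)=\sum_r h^{(r)}(x)$.

\paragraph{$\tau$-heavy hitter (ApproxHH).}
Let $\tau\in[1,MR]$ be an integer and let $\beta\in(0,1/5]$. Call $x$ \emph{heavy} if $h(x)\ge\tau$ and \emph{light} if $h(x)\le\tau/10$. On every input, with probability at least $1-\beta$, the server must output a set $H$ that contains all heavy items and no light item.

\paragraph{Linear sketching (LinSketch).}
Each user $i$ of round $r$ maps its data and the shared randomness to an element $Y_i$ of a finite ring $G_r$. The map may depend on $i$. The server receives only $Y^{(r)}=\sum_iY_i$. In an \emph{interactive} protocol, the maps of round $r$ may also depend on $Y^{(1)},\dots,Y^{(r-1)}$. The \emph{cost} of a protocol is $\ell=\max_r\log|G_r|$, and the \emph{communication complexity} is the least cost of a correct protocol. Several sketches can be sent together by taking the product of their rings.

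\paragraph{Notation.}
Logarithms are in base two. Throughout,
\[
k=\frac{M}{\tau},\qquad K=kR,\qquad L=\log\frac K\beta,\qquad s=\min\{\tau,L\},\qquad B=\ceil{\log d+L}.
\]
Thus $K\ge1$ bounds the number of heavy items, while $k$ may be less than one. We also put
\[
\Psi=k\log d+ks\log(2+R/s)+\log(2+kK\log d).
\]
As in \cite{gkss}, our interest is in large domains. Our lower bound assumes $d\ge\max\{K^2,1/\beta\}$, in which case $L\le\frac32\log d$ and $B=O(\log d)$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|}
\hline
 & Upper bound & Lower bound\\ \hline
Gasc\'on et al.\ \cite{gkss} & $O(kL\log^2R\,\log(dM))$ & $\Omega(k)$\\ \hline
Sampling and an optimal multiset sketch & $O(ks\log d)$ & \\ \hline
This paper & \multicolumn{2}{c|}{$\Theta\big(k\log d+ks\log(2+R/s)\big)$}\\ \hline
\end{tabular}
\caption{Bits per user for $\tau\le mn$, $d\ge K^2$ and constant $\beta$. The upper bound of \cite{gkss} is proved for $mn>4\tau$ and $R>32$. The second row sends the sampled items in full (Lemmas~\ref{lem:multiset} and~\ref{lem:sample}).}
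\label{tab:results}
\end{table}

\section{Results and technique}\label{sec:results}

\begin{theorem}\label{thm:main}
Fix $\beta\in(0,1/5]$. For all $m,n,R,\tau$ and all $d\ge\max\{K^2,1/\beta\}$, the communication complexity of $\tau$-ApproxHH under linear sketching is $\Theta(\Psi)$. The implied constants depend only on $\beta$. The upper bound is achieved in time $\poly(m,n,R,\log d)$.
\end{theorem}

For $\tau\le mn$ the first term of $\Psi$ dominates the third, which gives the last row of Table~\ref{tab:results}. We point out three consequences.

\paragraph{Each name is paid for once.}
A heavy item is sampled about $s$ times, but no term of order $ks\log d$ appears. In particular, the single-round complexity is $\Theta(k\log d)$, the cost of writing down the output.

\paragraph{The price of multiple rounds.}
Let $\tau\le mn$. If $\log d\ge s\log R$, then $R$ rounds cost the same as one round, up to a constant. If instead $d$ is polynomial in $R$ and $\tau\ge\log R$, the complexity is $\Theta(k\log^2R)$. This exceeds the single-round complexity by a factor of $\log R$.

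\paragraph{Large thresholds.}
For $\tau>mn$ the cost eventually stops being proportional to $mn/\tau$. A constant number of bits per user suffices if and only if $\tau=\Omega(mn\sqrt{R\log d})$.

\subsection{Our technique: sampling with coded fragments}

After subsampling, each copy of an item is replaced by a \emph{token}. The token carries a few bits of an error-correcting encoding of the item, together with a short tag that lets the server link tokens of the same item. A tag has about $\log K$ bits. Since the tokens of a round are sent as an unordered multiset, only about $\log R$ of these bits have to be paid for. When $R$ is very small, even $\log R$ bits per copy are too many. We then use earlier rounds to flag candidates, and count the later copies of the candidates exactly.

The lower bound rests on the observation that a protocol must be right about roughly $K$ items at once. It can therefore report an item only when it is almost certain of it. Because the posterior is a product across rounds, this forces it to locate $\Omega(s)$ rounds that contain the item, at a cost of $\log(R/s)$ bits each.

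\subsection{Related work}

The closest work is \cite{gkss}. Chen et al.\ \cite{chen} study frequency estimation under secure aggregation in one round, and Wu et al.\ \cite{wu} give multi-round count sketches. Klausen, Pagh and Walzer \cite{stuffed} construct IBLTs of nearly optimal size. Such a table still stores whole keys, so it leads to the second row of Table~\ref{tab:results}. Bounds for distributed heavy hitters that are tight up to logarithmic factors appear in \cite{wz,hxzw}. Ye and Fan \cite{yefan} characterize the communication for sparse histograms under $\ell_1$ error as $d\to\infty$. The case $M=1$ is related to sparse distribution estimation from few bits \cite{akls,cko}.

Several ingredients are borrowed. Subsampling followed by an invertible sketch is the design of \cite{gkss}, and hashing a sample to short identifiers is used in \cite{bdw}. Splitting a name into coded pieces linked by hashes comes from packet marking \cite{savage,goodrich} and sparse recovery \cite{lnnt}. Our protocol for very large thresholds is a prefix search as in \cite{treehist}. Flagging items by a filter and counting them afterwards is due to Estan and Varghese \cite{ev}. In the lower bound, conditioning on the first error follows Molinaro, Woodruff and Yaroslavtsev \cite{mwy}, and coordinates of large posterior probability are also counted in \cite{yefan}. Kazemi and Jog \cite{kj} prove an analogous factor $\log(1/p)$ for testing a coin of small bias $p$ with constant advantage.

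\section{Approximate heavy hitters without interaction}\label{sec:ahh}

The constants in the next two theorems are absolute.

\begin{theorem}\label{thm:upper}
For all parameters, there is a non-interactive linear sketching protocol for $\tau$-ApproxHH with running time $\poly(m,n,R,\log d,1/\beta)$ and cost
\[
O\big(kB+ks\log(2\min\{R,K\})+\log(2+kKB)\big).
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
If $d\ge\max\{K^2,1/\beta\}$, every interactive linear sketching protocol for $\tau$-ApproxHH has cost $\Omega(\Psi)$.
\end{theorem}

For such $d$, the cost in Theorem~\ref{thm:upper} is $O(\Psi+ks\log\min\{R,s\})$, because $R\le(2+R/s)\min\{R,s\}$. It is therefore optimal, including its dependence on $\beta$, whenever $\log d\ge s\log s$, or $R\ge s^2$, or $R=O(1)$. Theorem~\ref{thm:lower} is proved in Appendix~\ref{app:lower}. The protocol has three components.

\paragraph{Summing multisets.}
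In place of an IBLT we use a sketch assembled from standard codes (Appendix~\ref{app:multiset}). It remains succinct when the universe is only slightly larger than the multiset.

\begin{lemma}\label{lem:multiset}
For integers $P,Z\ge1$, there are a finite ring $G$ with $\log|G|=O(P\log(2+Z/P))$ and a map $[Z]\to G$ such that every multiset of at most $P$ elements of $[Z]$ can be recovered from the sum of their images. Evaluation and recovery take time $\poly(P,\log Z)$.
\end{lemma}

We call $P$ the \emph{capacity} of the sketch.

\paragraph{Slot sampling.}
Each user places its items in $m$ slots, some possibly empty. To \emph{sample with step $\Delta$}, split the slots of a round into groups of $\Delta$, padding the last group with empty slots. Then use shared randomness to select one uniform slot from each group, independently. We take
\[
\Delta=\min\Big\{M,\max\Big\{1,\Big\lfloor\frac{\tau}{128L}\Big\rfloor\Big\}\Big\},\qquad \sigma=\frac\tau\Delta,\qquad P=\Big\lceil\frac M\Delta\Big\rceil .
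\]
Each round has $P$ selected slots, and the definitions give
\begin{equation}\label{eq:sigma}
\max\{s,1/k\}\le\sigma\le\max\{256s,1/k\},\qquad k\sigma\le P\le2k\sigma .
\end{equation}
Let $c_r(x)$ be the number of selected copies of $x$ in round $r$, and let $c(x)=\sum_rc_r(x)$.

\begin{lemma}\label{lem:sample}
With probability at least $1-\beta/4$, every heavy item has $c(x)\ge3\sigma/4$ and every light item has $c(x)\le\sigma/4$.
\end{lemma}

\paragraph{Coded fragments.}
The main component finds the frequent items of the sample without sending the sample itself.

\begin{lemma}\label{lem:fragment}
Suppose that each of $R$ rounds contains at most $P$ copies of items. Let $1/8\le\theta\le RP$, $\kappa=RP/\theta$ and $\delta\in(0,1/2]$. With probability at least $1-\delta$, Algorithm~\ref{alg:fragment} lists every item with at least $3\theta$ copies in total and no item with at most $2\theta$ copies. It runs in time $\poly(R,P,\log d,1/\delta)$ and has cost
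\[
O\Big(\frac P\theta\log\frac{d\kappa}{\delta}+P\log(2\min\{R,\kappa\})\Big).
\]
\end{lemma}

The algorithm uses a good binary code \cite{justesen}. There is an absolute constant $\eta\in(0,1)$ such that, for every integer $\Lambda\ge\log d$, there is a map $\Enc:[d]\to\{0,1\}^\nu$ with $\Lambda\le\nu=O(\Lambda)$ that can be computed, and decoded from $\eta\nu$ errors, in time $\poly(\Lambda)$. We take $\Lambda=\ceil{\theta+\log(d\kappa/\delta)}$ and set
\begin{gather*}
\epsilon=\frac{\eta^2}{6},\qquad j=\floor{\epsilon\theta}+1,\qquad U=\Big\lceil\frac{4(RP)^2}{\delta}\Big\rceil,\qquad q=\frac{11e}{\epsilon}\Big(\frac{4U}{\delta}\Big)^{1/j},\\
Q=\ceil{q\min\{P,3\theta\}},\qquad W=\ceil{q\kappa},\qquad b=\Big\lceil\frac{2\nu}{\eta\theta}\Big\rceil .
\end{gather*}

\begin{algorithm}[ht]
\caption{Fragment sketch}\label{alg:fragment}
\begin{algorithmic}[1]
\STATE \textbf{Shared randomness:} a universal hash function $\id:[d]\to[U]$; for every \emph{label} $t\in[R]\times[Q]$, a uniform list of positions $\pi(t)\in[\nu]^b$ and uniform \emph{tags} $g(t,u)\in[W]$ for $u\in[U]$. All are independent.
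\FOR{$r\in[R]$}
\STATE For each copy of an item $x$, its owner draws a fresh uniform $z\in[Q]$, gives the copy the label $t=(r,z)$, and forms the token $\big(z,\ g(t,\id(x)),\ \Enc(x)|_{\pi(t)}\big)$.
\STATE The server obtains the multiset of tokens of the round by Lemma~\ref{lem:multiset} with capacity $P$.
\ENDFOR
\FOR{$u\in[U]$}
\STATE Let $T_u$ be the set of labels $t=(r,z)$ such that some token of round $r$ begins with $(z,g(t,u))$.
\IF{$|T_u|\ge5\theta/2$}
\STATE Start from the word $0^\nu$. For each $t\in T_u$, pick one such token and write its $b$ bits in the positions $\pi(t)$. Decode the word and list the resulting item.
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

Running Algorithm~\ref{alg:fragment} on the sample proves Theorem~\ref{thm:upper} unless $\tau\gg MB$. In that case even one tag may be too long, and we use a prefix search instead. Appendix~\ref{app:upper} gives the details.

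\begin{remark}
The running times treat the expander graphs in Lemma~\ref{lem:multiset}, which depend only on the parameters, as part of the protocol's description. To make the time polynomial in $\log(1/\beta)$, take an itemwise majority over $O(L/\log 2K)$ independent runs with failure probability $1/(16K)$ each. This multiplies the cost of one run by the number of runs.
\end{remark}

\section{An adaptive protocol for few rounds}\label{sec:adaptive}

Theorem~\ref{thm:upper} pays $\log R$ bits per sampled copy, whereas $\Psi$ allows only $\log(2+R/s)$. The two can differ by more than a constant factor only if $R<s^2$. Interaction removes the difference.

\begin{theorem}\label{thm:adaptive}
For every $\beta\in(0,1/5]$ there is an $s_0$ such that the following holds. If $s\ge s_0$ and $R\le s^2$, then Algorithm~\ref{alg:adaptive} solves $\tau$-ApproxHH with cost $O(kB+ks\log(2+R/s))$ in time $\poly(m,n,R,\log d)$.
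\end{theorem}

A Count-Min filter \cite{cm} never underestimates, so it flags every heavy item early. A fragment sketch of a much thinner sample is too unreliable to find \emph{all} heavy items, but it names almost all flagged ones. Their later copies can then be sent as short indices into a dictionary, and the few exceptions can be sent in full. A separate sketch catches items that are concentrated in one round. The proof is in Appendix~\ref{app:adaptive}.

\begin{algorithm}[ht]
\caption{Flag, name and count}\label{alg:adaptive}
\begin{algorithmic}[1]
\STATE Sample with step $\Delta$. All steps below concern selected copies only. Let $\delta=\beta/(4R)$, $\Delta'=\ceil{\sqrt\sigma}$, $\theta'=\sigma/(96\Delta')$ and $W_0=\ceil{P(1+32R/\sigma)}$.
\FOR{$r\in[R]$}
\STATE \emph{Filter.} For each of 16 fresh universal hash functions $[d]\to[W_0]$, send the multiset of hashed copies with capacity $P$. Let $\hat c_r(x)$ be the least count among the 16 buckets of $x$. Item $x$ is \emph{flagged} in round $r$ if $\sum_{r'<r}\hat c_{r'}(x)\ge\sigma/8$.
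\STATE \emph{Bursts.} Run Algorithm~\ref{alg:fragment} on this round alone, with parameters $\theta=\sigma/8$ and $\delta$. Call the resulting list $H_r$.
\STATE \emph{Dictionary.} Sample the $P$ selected slots again, with step $\Delta'$. Feed this thin sample to a single $R$-round instance of Algorithm~\ref{alg:fragment} with parameters $\theta'$ and $\delta$. Let $F_r$ be the list decoded from rounds $1,\dots,r-1$, with the other rounds treated as empty, truncated to $\ceil{96RP/\sigma}$ entries.
\STATE \emph{Counting.} For each copy of a flagged item $x\in F_r$, send its index in $F_r$ in a sketch of capacity $P$. For each copy of a flagged item $x\notin F_r$, send $x$ itself in a sketch of capacity $\ceil{P/\sigma}$.
\ENDFOR
\STATE \textbf{Return} $\bigcup_rH_r$ together with all items received more than $\sigma/4$ times in the counting steps.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
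The lower bound is Theorem~\ref{thm:lower}. For the upper bound, recall that $B=O(\log d)$. If $R\ge s^2$ or $s<s_0$, then $\log 2R=O(\log(2+R/s))$, and Theorem~\ref{thm:upper} gives cost $O(\Psi)$. Otherwise Theorem~\ref{thm:adaptive} does.
\end{proof}

\section{Conclusion}

We have determined the communication complexity of multi-round heavy hitter recovery over large domains, up to a constant factor, for all thresholds and all numbers of users and rounds. We do not know whether the interaction in Section~\ref{sec:adaptive} is necessary. For constant $\beta$, our bounds show that it saves at most a factor $O(\log\log K)$. Also open are domains of size close to $K$, the exact dependence on a vanishing $\beta$ when $R<s^2$ and $\log d<s\log s$, and equally sharp bounds for approximate histograms.

\appendix

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

We first derive the theorem from Lemmas~\ref{lem:sample} and~\ref{lem:fragment} and the following lemma, and then prove all three.

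\begin{lemma}\label{lem:prefix}
If $kB<1/384$, there is a non-interactive protocol for $\tau$-ApproxHH with cost $O(\log(2+kKB))$ and running time $\poly(m,n,R,\log d,1/\beta)$.
\end{lemma}

By this lemma we may assume $kB\ge1/384$. Apply Lemma~\ref{lem:fragment} to the sample, with $\theta=\sigma/8$ and $\delta=\beta/2$. By Lemma~\ref{lem:sample}, the list is correct with probability at least $1-\beta$. By \eqref{eq:sigma}, we have $8K\le\kappa\le16K$, $P/\theta\le16k$ and $P=O(1+ks)$. The cost is therefore
\[
O\big(kB+(1+ks)\log(2\min\{R,K\})\big).
\]
Since $kB\ge1/384$ implies $\log2K=O(\log(2+kKB))$, the theorem follows.

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
If $\Delta=1$, then $c=h$ and $\sigma=\tau$, so the claim always holds. Otherwise $\sigma\ge128L$. For any set of items, the number of its selected copies is a sum of independent Bernoulli variables, whose mean is the total frequency of the set divided by $\Delta$. By the Chernoff bound, each of the at most $K$ heavy items has $c(x)<3\sigma/4$ with probability at most $e^{-\sigma/32}$.

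Partition the light items into sets of total frequency at most $\tau/10$, merging two sets whenever this is possible. All but one of the sets then have frequency above $\tau/20$, so there are at most $21K$ of them. Each has more than $\sigma/5$ selected copies with probability at most $e^{-\sigma/30}$. The total failure probability is at most $22Ke^{-4L}\le22K(\beta/K)^5\le\beta/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fragment}]
Call a label $t$ \emph{spoiled for $u$} if some copy with label $t$, of an item $x$ with $\id(x)\ne u$, has the tag $g(t,u)$. We show that each of the following four events fails with probability at most $\delta/4$.

\emph{(i) The items present have distinct identifiers.} There are at most $RP$ of them, and $\binom{RP}{2}/U\le\delta/4$.

\emph{(ii) Every item with at least $3\theta$ copies has at least $(3-\epsilon)\theta$ distinct labels.} Expose the labels of its first $\ceil{3\theta}\le11\theta$ copies one at a time. Each of them has at most $\min\{P,3\theta\}$ predecessors in its own round, so it repeats a label with conditional probability at most $1/q$. Since $j>\epsilon\theta$, the probability of $j$ or more repeats is at most
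\[
\binom{\ceil{3\theta}}{j}q^{-j}\le\Big(\frac{11e\theta}{jq}\Big)^j\le\Big(\frac{11e}{\epsilon q}\Big)^j=\frac{\delta}{4U}.
\]
Now use $j-1\le\epsilon\theta$ and take a union bound over at most $RP\le U$ items.

\emph{(iii) For every $u\in[U]$, at most $\epsilon\theta$ labels are spoiled.} Condition on $\id$, on the labels of all copies, and on $g(\cdot,u')$ for all $u'\ne u$. Labels are then spoiled for $u$ independently, with probabilities that sum to at most $RP/W\le\theta/q$. Hence $j$ or more are spoiled with probability at most $(\theta/q)^j/j!\le(e/(\epsilon q))^j\le\delta/(4U)$. Take a union bound over $u$.

\emph{(iv) For every item with more than $2\theta$ distinct labels, the lists $\pi(t)$ of these labels cover all but at most $\eta\nu/2$ positions.} Given the labels, these lists consist of at least $2\theta b\ge4\nu/\eta$ independent uniform positions. They miss some set of at least $\eta\nu/2$ positions with probability at most $2^\nu e^{-2\nu}\le2^{-\nu}\le\delta/(2\kappa)$. There are at most $\kappa/2$ such items.

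Assume (i)--(iv). Every label of an item $x$ belongs to $T_{\id(x)}$. By (ii), the identifier of every item with at least $3\theta$ copies passes the test $|T_u|\ge5\theta/2$.

Conversely, suppose that $u$ passes the test. By (iii), more than $2\theta$ labels in $T_u$ are not spoiled. By (i), the tokens picked for these labels all belong to one item $x$, which has identifier $u$. So $x$ has more than $2\theta$ distinct labels, and in particular more than $2\theta$ copies. The assembled word agrees with $\Enc(x)$ in every position that is covered by a label of $x$ and by no spoiled label. Since $\theta\le\nu$, we have $\theta b\le3\nu/\eta$. By (iii) and (iv), the number of errors is at most $\eta\nu/2+\epsilon\theta b\le\eta\nu$. The decoder therefore returns $x$, which proves correctness.

Tokens come from a set of size $Z=QW2^b$, and
\[
Z/P\le4q^22^b\min\{\kappa,3R\}.
\]
As $RP=\kappa\theta$, we have $\log(4U/\delta)=O(\Lambda)$. Thus $\log q$ and $b$ are both $O(\Lambda/\theta)=O(1+\log(d\kappa/\delta)/\theta)$, and Lemma~\ref{lem:multiset} gives the stated cost. Finally $q=O(U/\delta)$, so the tables $g$ and $\pi$ and the loop over $u$ have polynomial size.
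\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prefix}]
Let $\lambda=\ceil{\log(KB/\beta)}\le2B$ and $D=\ceil{B/\lambda}\le\min\{B,3B/\lambda\}$. Write items as strings of $D\lambda$ bits. The prefix of \emph{level} $i$ consists of the first $i\lambda$ bits. Extend $h$, $h^{(r)}$, ``heavy'' and ``light'' to prefixes by summing over the items with that prefix. Let $W$ be the least power of two with $W\ge2+384kKB$.

In round $r$, shared randomness selects one uniform slot, a uniform level $i_r\in[D]$, and a fresh pairwise independent hash function $g_r$ with uniform values in $\mathbb Z_W$. The owner of the slot sends the hash of the level-$i_r$ prefix of its item, or of a special symbol if the slot is empty. All other users send zero. The cost is $\log W$.

For a prefix $y$ of level $i$, define
\[
S(y)=\sum_r\xi_r,\qquad \xi_r=\mathbf 1\{i_r=i\}\,\frac{W\cdot\mathbf 1\{Y^{(r)}=g_r(y)\}-1}{W-1}.
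\]
The $\xi_r$ are independent and lie in $[-1,1]$. They satisfy $\EE\xi_r=h^{(r)}(y)/(MD)$ and $\EE\xi_r^2\le\EE\xi_r+1/(D(W-1))$. Put $\mu=1/(kD)$ and $v=R/(D(W-1))$. Then $S(y)$ has mean $\mu h(y)/\tau$ and variance at most $\EE S(y)+v$. Moreover,
\[
\mu\ge\frac{\lambda}{3kB}\ge128\lambda,\qquad\frac{\mu^2}{v}=\frac{W-1}{kKD}\ge128\lambda .
\]

Accept $y$ if $S(y)\ge\mu/2$. Let $\bar\mu=\max\{\mu,\EE S(y)\}$. Rejecting a heavy prefix, or accepting a light one, requires a one-sided deviation of at least $0.4\bar\mu$. By Bernstein's inequality, this has probability at most $\exp\big(-\bar\mu^2/(16(\bar\mu+v))\big)\le e^{-4\lambda}$.

The server starts from the empty prefix, tests the $2^\lambda$ children of every accepted prefix, and outputs the accepted prefixes of level $D$. It aborts if it accepts more than $10K$ prefixes at some level. Each level has at most $10K$ prefixes that are not light. The children of these prefixes and of the empty prefix form a fixed set of size at most $10KD2^\lambda\le10\beta4^\lambda$. Except with probability $10\beta4^\lambda e^{-4\lambda}\le\beta$, no test errs on this set. In that case, by induction on the level, the search stays inside the set, does not abort, and accepts every heavy prefix and no light one.
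\end{proof}

\section{Proof of Theorem~\ref{thm:adaptive}}\label{app:adaptive}

We take $s_0$ sufficiently large in terms of $\beta$. Then $k=K/R\ge\beta2^s/s^2\ge1$. By \eqref{eq:sigma},
\[
s\le\sigma\le256s,\qquad \sigma\le P\le2k\sigma,\qquad R\le\min\{\sigma^2,K\},\qquad\theta'\ge1/8 .
\]
The users of round $r$ can compute the flags and $F_r$ from the earlier sums. Only the counting step depends on those sums, so Lemma~\ref{lem:fragment} applies to the other steps as stated. Every step takes polynomial time.

\paragraph{Cost.}
The filter and the indices cost $O(P\log(2+R/\sigma))$ by Lemma~\ref{lem:multiset}, and the full names cost $O(k\log d)$. The burst sketch costs $O(kB+P)$ by Lemma~\ref{lem:fragment}. The thin sample has $P'=\ceil{P/\Delta'}\le2P/\Delta'$ slots per round, so $P'/\theta'\le192P/\sigma=O(k)$. The dictionary therefore costs $O(kB+P'\log2R)=O(kB+P)$. The total is $O(kB+ks\log(2+R/s))$.

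\paragraph{Few copies are sent in full.}
Condition on the first sample, and write $c_{<r}(x)=\sum_{r'<r}c_{r'}(x)$. Call $(x,r)$ \emph{unlucky} if $x$ is flagged in round $r$ but has fewer than $3\theta'$ copies in the thin samples of the earlier rounds. We claim that a fixed pair is unlucky with probability at most $2\sigma^{-6}$.

Suppose first that $c_{<r}(x)\ge\sigma/16$. The number of thin copies then has mean at least $6\theta'=\Omega(\sqrt\sigma)$. By the Chernoff bound, it is below $3\theta'$ with probability $e^{-\Omega(\sqrt\sigma)}\le\sigma^{-6}$.

Suppose now that $c_{<r}(x)<\sigma/16$. Then $x$ is flagged only if the errors $e_{r'}=\hat c_{r'}(x)-c_{r'}(x)\ge0$ of the earlier rounds sum to at least $\sigma/16$. For each of the 16 hash functions, the excess in the bucket of $x$ has mean at most $P/W_0\le\min\{1,\sigma/(32R)\}$. Markov's inequality and independence give $\Pr(e_{r'}>\sqrt\sigma)\le\sigma^{-8}$. The variables $\min\{e_{r'},\sqrt\sigma\}$ are independent and have total mean at most $\sigma/32$. By the Chernoff bound, they sum to $\sigma/16$ or more with probability at most $e^{-\sqrt\sigma/96}$. Hence $x$ is flagged with probability at most $R\sigma^{-8}+e^{-\sqrt\sigma/96}\le2\sigma^{-6}$. This proves the claim.

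The sum of $c_r(x)$ over all unlucky pairs thus has mean at most $2RP\sigma^{-6}\le2P\sigma^{-4}$. It exceeds $P/\sigma$ with probability at most $2\sigma^{-3}\le\beta/4$.

\paragraph{Correctness.}
With probability at least $1-\beta$, this sum is at most $P/\sigma$, the conclusion of Lemma~\ref{lem:sample} holds, and all $2R$ lists $H_r$ and $F_r$ satisfy the conclusion of Lemma~\ref{lem:fragment}. Assume all of this. Each dictionary has at most $RP'/(2\theta')\le96RP/\sigma$ entries, so none is truncated. If $x$ is flagged in round $r$ and $x\notin F_r$, then $(x,r)$ is unlucky. So no sketch exceeds its capacity, and the server receives exactly the selected copies of flagged items.

A light item has $c(x)\le\sigma/4$. It lies in no $H_r$ and is received at most $\sigma/4$ times, so it is not returned.

For a heavy item, let $r$ be the first round with $c_{<r}(x)+c_r(x)\ge\sigma/8$. If $c_r(x)\ge3\sigma/8$, then $x\in H_r$. Otherwise fewer than $\sigma/2$ of its selected copies lie in rounds $1,\dots,r$, so more than $\sigma/4$ lie in later rounds. The filter never underestimates, so $x$ is flagged in all of those rounds and is returned. \qed

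\section{Details on the multiset sketch}\label{app:multiset}

\begin{proof}[Proof of Lemma~\ref{lem:multiset}]
For every integer $t\ge1$, there is a binary matrix $A_t$ with $Z$ columns and $O(t\log(2+Z/t))$ rows such that any $v\in\{0,1\}^Z$ of weight at most $t$ can be recovered from $A_tv\bmod2$. Computing a column and recovering the support of $v$ take time $\poly(t,\log Z)$. There are three cases.
\begin{itemize}
\item If $Z\le4t$, take the identity matrix.
\item If $Z\ge t^2$, take the parity-check matrix of a BCH code. It has $t\ceil{\log(Z+1)}$ rows and a syndrome decoder running in time $\poly(t,\log Z)$ \cite{dors}.
\item Otherwise, take a bipartite graph with $Z$ left vertices of degree $\gamma=O(\log(Z/t))$ and $O(t\gamma)$ right vertices, in which every nonempty left set $S$ with $|S|\le2t$ has more than $3\gamma|S|/4$ neighbors. Such graphs exist by the probabilistic method; see \cite{berinde}. Bit flipping recovers $v$ from its syndrome in time $\poly(Z)=\poly(t)$ \cite{ss}.
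\end{itemize}

Let $v$ be the multiplicity vector of the multiset, and write $v=\sum_{i=0}^{\floor{\log P}}2^iv_i$ with $v_i\in\{0,1\}^Z$. The weight of $v_i$ is at most $t_i=\floor{P/2^i}$. The sketch consists of $A_{t_i}v\bmod2^{i+1}$ for all $i$, which is additive in $v$. Once $v_0,\dots,v_{i-1}$ are known, subtracting their contribution and dividing by $2^i$ gives $A_{t_i}v_i\bmod2$, and hence $v_i$. The number of bits is
\[
\sum_i(i+1)\cdot O\big(P2^{-i}\log(2+2^{i+1}Z/P)\big)=O(P\log(2+Z/P)).\qedhere
\]
\end{proof}

\section{Proof of the lower bound}\label{app:lower}

Consider a correct protocol of cost $\ell$, and assume $d\ge\max\{K^2,1/\beta\}$. The protocol distinguishes the empty input from an input with a heavy item, so $\ell\ge1$. We prove two bounds, with $\alpha=1/800$.

\begin{lemma}\label{lem:certify}
If $\max\{1,1/k\}\le t\le\min\{\tau,\alpha R,\alpha L\}$, then $\ell=\Omega(kt\log(R/t))$.
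\end{lemma}

\begin{lemma}\label{lem:name}
$\ell=\Omega\big(k\log d+\log(2+kK\log d)\big)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:name}, it remains to show that $T=ks\log(2+R/s)$ is $O(\ell)$. If $s\le R$ and $\alpha s\ge\max\{1,1/k\}$, apply Lemma~\ref{lem:certify} with $t=\alpha s$. In the other cases Lemma~\ref{lem:name} suffices, since $s\le\frac32\log d$.
\begin{itemize}
\item If $s>R$, then $T=O(ks)=O(k\log d)$.
\item If $u=\alpha ks<1$, then $\alpha T\le u\log(3K/u)=u\log(3Ku)+2u\log(1/u)=O(\log(2+kK\log d))$.
\item If $\alpha s<1\le\alpha ks$, then $k>1$. So $R\le K\le d$ and $T=O(k\log d)$.\qedhere
\end{itemize}
\end{proof}

In both remaining proofs we choose a distribution on inputs and divide the copies of each round among its users by a fixed rule. We then fix the randomness of the protocol so that it fails with probability at most $\beta$ under this distribution. Let $\Pi=(Y^{(1)},\dots,Y^{(R)})$, which takes at most $2^{R\ell}$ values.

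\subsection{Proof of Lemma~\ref{lem:certify}}

\paragraph{The distribution.}
Set
\[
a=\ceil{\tau/t},\qquad w=\tau/a,\qquad P_0=\floor{M/a},\qquad p=20w/R,\qquad D=\floor{P_0/(20p)}.
\]
The hypotheses give $a\le\min\{M,\tau\}$. Hence $\max\{1,t/2\}\le w\le t$, $kw/2\le P_0\le kw$ and $p\le1/40$. They also give $K\ge800$ and $L\ge800$. Since $K/800\le P_0/(20p)\le K/400$, we have $K/1600\le D\le d$.

Draw an $R\times D$ matrix of independent Bernoulli$(p)$ entries, and in every row erase all ones after the first $P_0$. Call the result $X$. Round $r$ holds $aX_{r,i}$ copies of item $i$, which makes at most $M$ copies in all. The rows of $X$ are independent. Write $X_i$ for column $i$ and $X_{<i}$ for the columns before it. Item $i$ is heavy if $X_i$ has at least $w$ ones, and light if it has at most $w/10$.

Call a row \emph{open at $i$} if it has fewer than $P_0$ ones in $X_{<i}$. Given $X_{<i}$, the entries of $X_i$ are independent, with mean $p_{r,i}=p$ in open rows and $p_{r,i}=0$ in the others. By Markov's inequality, a row fails to be open with probability at most $Dp/P_0\le1/20$. So at least $R/2$ rows are open with probability at least $9/10$. In that case the number of ones in $X_i$ is binomial with mean at least $10w\ge10$, and it is below $w$ with probability at most $e^{-4}$. Thus each item $i\le D$ is heavy with probability at least $4/5$.

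\paragraph{The posterior.}
Fixing the value of $(\Pi,X_{<i})$ imposes a separate condition on each row, because $Y^{(r)}$ is a function of row $r$ and of the earlier sums. The rows therefore remain independent given $(\Pi,X_{<i})$. Let $q_{r,i}=\Pr(X_{r,i}=1\mid\Pi,X_{<i})$. The chain rule gives
\begin{equation}\label{eq:chain}
R\ell\ge I(X;\Pi)=\sum_{i\le D}I(X_i;\Pi\mid X_{<i})=\sum_{i\le D}\EE\sum_r\KL(q_{r,i}\,\|\,p_{r,i}),
\end{equation}
where $\KL$ denotes the divergence between two Bernoulli distributions.

\paragraph{Many posterior probabilities are large.}
Let $E_i$ be the event that the output is correct on items $1,\dots,i-1$, that $i\in H$, and that $\sum_rq_{r,i}\le200w$. This event is determined by $(\Pi,X_{<i})$. The first two conditions hold whenever $i$ is heavy and the protocol succeeds. Also $\EE\sum_rq_{r,i}\le20w$. Hence
\[
\Pr(E_i)\ge\frac45-\beta-\frac1{10}\ge\frac12 .
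\]

Let $E_i'\subseteq E_i$ be the event that, in addition, at most $w/10$ rows have $q_{r,i}>1/2$. Condition on a value of $(\Pi,X_{<i})$ in $E_i'$. Since $1-q\ge4^{-q}$ for $0\le q\le1/2$, all the other rows have $X_{r,i}=0$ with probability at least $2^{-400w}\ge2^{-L/2}$. If this happens, $i$ is light, so it is the \emph{first} item on which the output is wrong. The events ``$i$ is the first error'' are disjoint. Therefore
\[
\sum_i\Pr(E_i')\le\beta2^{L/2}=K2^{-L/2}\le D/4,\qquad\text{and so}\qquad\sum_i\Pr(E_i\setminus E_i')\ge D/4 .
\]

On $E_i\setminus E_i'$, more than $w/10$ rows have $q_{r,i}>1/2$. Each of them is open and satisfies
\[
\KL(q_{r,i}\,\|\,p)\ge\tfrac12\log(1/p)-1\ge\tfrac14\log(1/p).
\]
By \eqref{eq:chain}, $R\ell\ge\frac{Dw}{160}\log\frac{R}{20w}=\Omega(Kt\log(R/t))$. Dividing by $R$ proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:name}}

\paragraph{The case $k\ge1$.}
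Give the first round $\tau$ copies of each element of a uniformly random $\floor k$-subset of $[d]$, and leave the other rounds empty. The output is a function of $Y^{(1)}$, and it is correct only if it equals this subset. Since $k\le\sqrt d$, we get $2^\ell\ge\frac45\binom{d}{\floor k}\ge\frac45d^{k/4}$. This suffices, because $\log(2+kK\log d)=O(\log d)$.

\paragraph{The case $k<1$ and $K<16$.}
Fill all slots of all rounds with one uniformly random item. Then $2^{R\ell}\ge4d/5$ and $R<16/k$, so $\ell=\Omega(k\log d)$. This suffices, because $\ell\ge1$ and $\log(2+kK\log d)=O(1+k\log d)$.

\paragraph{The case $k<1$ and $K\ge16$.}
Let $J=\floor{K/16}\ge K/32$. Take $J$ disjoint blocks of $[d]$, each of size $d'=\floor{d/J}\ge\sqrt d\ge16$. Draw $V_j$ uniformly from block $j$, independently for each $j$. Each round independently picks a uniform $j\in[J]$ and holds $M$ copies of $V_j$.

The number of rounds that pick $j$ is binomial with mean at least $16/k>16$. It is at least $1/k$ with probability at least $1-e^{-7}$, and then $V_j$ is heavy. The other items of its block are absent. So $V_j$ can be read off from $\Pi$ with probability at least $1/2$. Fano's inequality gives $I(V_j;\Pi)\ge\frac12\log d'-1\ge\frac18\log d$. Since the $V_j$ are independent, every $A\subseteq[J]$ satisfies
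\begin{equation}\label{eq:fano}
\frac{|A|}8\log d\le I(V_A;\Pi\mid V_{A^c})=\sum_rI\big(V_A;Y^{(r)}\mid Y^{(<r)},V_{A^c}\big).
\end{equation}

We average \eqref{eq:fano} over a uniformly random subset $A$. The point is that a random half of the items already predicts the distribution of the next sum. Fix $r$, $V$ and $Y^{(<r)}$. For $y\in G_r$, let $n_y$ be the number of indices $j$ whose choice in round $r$ would produce the sum $y$. Let $n_y'$ be the number of these indices outside $A$. Then $Y^{(r)}$ has conditional distribution $(n_y/J)_y$, while the distribution
\[
\rho_A(y)=\frac{n'_y+1}{|A^c|+|G_r|}
\]
depends only on $A$, $V_{A^c}$ and $Y^{(<r)}$. The $r$th term of \eqref{eq:fano} is therefore at most the expected divergence of $(n_y/J)_y$ from $\rho_A$.

The law of $(V,\Pi)$ does not depend on $A$, so we may average over $A$ first. Then $n_y'$ is Binomial$(n_y,1/2)$, and $\EE_A[1/(n_y'+1)]\le2/(n_y+1)$. Applying Jensen's inequality separately to $\log(1/(n_y'+1))$ and to $\log(|A^c|+|G_r|)$ gives
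\[
\EE_A\sum_y\frac{n_y}J\log\frac{n_y/J}{\rho_A(y)}
\le\sum_y\frac{n_y}J\log\Big(\frac{n_y}{J}\cdot\frac2{n_y+1}\cdot\Big(\frac J2+2^\ell\Big)\Big)
\le\log\Big(1+\frac{2^{\ell+1}}J\Big).
\]
Substituting this into \eqref{eq:fano},
\[
\log\Big(1+\frac{2^{\ell+1}}J\Big)\ge\frac{J\log d}{16R}\ge\frac{k\log d}{512}.
\]
The left side is at most $\ell+2$, so $\ell=\Omega(k\log d)$. It is also at most $2^{\ell+2}/J$, so $2^\ell=\Omega(kK\log d)$. Together with $\ell\ge1$, this proves the lemma. \qed

\end{document}
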